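\documentclass{amsart}

\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=1.35in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\med}{med}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\title{A short proof of the delooping theorem for the PL cobordism category}
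\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gomez Lopez identified the classifying space of the piecewise linear cobordism category $\Cob_d^{\PL}$ with an infinite loop space built from spaces of PL manifolds. We give a short and elementary proof of this theorem. It rests on two observations: the PL version of Sard's theorem holds with parameters, and finitely many points of $\R^n$, $n\geq 2$, can be put in any order by an isotopy. The first replaces the Isotopy Extension Theorem, and the second replaces the group completion argument. The proof applies to cobordisms embedded in any $\R^N$, with no condition on the codimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and statement of the main result}

Galatius, Madsen, Tillmann and Weiss \cite{GMTW} proved that the classifying space of the smooth cobordism category is weakly equivalent to $\Omega^{\infty-1}\mathbf{MT}O(d)$. Gomez Lopez obtained the piecewise linear analogue in two steps. In \cite{GL1} he compared the PL cobordism category $\Cob_d^{\PL}$ with a spectrum $\Psi_d^{\PL}$, whose $N$-th space $|\Psi_d(\R^N)|$ is the space of $d$-dimensional PL submanifolds of $\R^N$ that are closed as subsets. In \cite{GL2} he identified this spectrum with $\mathbf{MT}PL(d)$. This paper gives a new proof of the first step.

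\begin{maintheorem}
For every $d\geq 0$ there is a weak homotopy equivalence
\[
B\Cob_d^{\PL}\stackrel{\simeq}{\longrightarrow}\Omega^{\infty-1}\Psi_d^{\PL}.
\]
Moreover, $B\Cob_d^{\PL}(\R^N)\simeq\Omega^{N-1}|\Psi_d(\R^N)|$ for every $N\geq 1$.
\end{maintheorem}

Here $\Cob_d^{\PL}(\R^N)$ is the subcategory of cobordisms in $\R^N$. The first assertion is the main theorem of \cite{GL1}. The second appears there under the hypothesis $N-d\geq 3$.

One convention needs attention. A morphism has a length in $(0,\infty)$, and we let the length vary piecewise linearly in a family. This corresponds to the usual topology on $(0,\infty)$, which is the one used in \cite{GRW,GLK}. Read literally, \cite[\S 3.2]{GL1} keeps the length constant over each simplex. We treat that category too, in Proposition \ref{constant}. Its classifying space has an extra factor $K(\R,1)$, and with that reading the theorem would already fail for $d=0$.

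\subsection{Outline of proof}

Let $\psi_d(N,k)$ be the space of manifolds that lie in $\R^k\times(-1,1)^{N-k}$. As in \cite{GRW} and \cite{GL1}, the theorem follows from equivalences
\begin{equation}\label{first}
B\Cob_d^{\PL}(\R^N)\simeq|\psi_d(N,1)|,
\end{equation}
\begin{equation}\label{second}
|\psi_d(N,k)|\stackrel{\simeq}{\longrightarrow}\Omega|\psi_d(N,k+1)|\qquad(1\leq k<N).
\end{equation}

The obstacle to \eqref{first} is that a regular value for one member of a PL family need not be regular for nearby members; see the example in \cite[\S 1.2]{GL1}. In that paper, common regular values are manufactured with Hudson's Isotopy Extension Theorem, which accounts for the hypothesis $N-d\geq3$. We show that they already exist: for each member of the family, almost every value is regular for all nearby members (Proposition \ref{sard}). The reason is that, near an interior point of a simplex, a PL map is equivariant for small translations along that simplex. The usual cutting argument then gives \eqref{first}; see \S\ref{sec.cob} and \S\ref{sec.walls}.

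For \eqref{second}, the proof in \cite{GL1} builds a Segal space, shows that it is group-like, and identifies its realization by pushing null-bordisms to infinity. In \S\ref{sec.scan} we invert the map \eqref{second} directly. Given a loop $s\mapsto V_s$ of manifolds, we form a single manifold whose slice at height $x_{k+1}=y$ is the slice of $V_{\tau(y)}$, where $\tau$ increases from $0$ to $1$. The result is a manifold if $\tau$ changes only at regular heights. Each short interval of times has a common regular value in $\R^{k+1}$, but these values need not be met in the right order as $y$ increases. Since $k+1\geq2$, an isotopy corrects the order.

\subsection{Related work}

The filtration $\psi_d(N,k)$ and the poset model of \S\ref{sec.poset} come from Galatius and Randal-Williams \cite{GRW}, who build on \cite{GMTW}. The PL definitions are those of \cite{GL1}. So is Lemma \ref{glue}, whose proof below shortens the argument given there. Lemma \ref{criterion} takes the place of the subdivision map of \cite{GL1}; a special case is stated in \cite[\S 2.1]{GL2}. No result of these papers is assumed.

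Without parameters, the PL Sard theorem is classical \cite[Theorem 1.3.1]{Wi}. Testing regularity along the simplex that carries a point is also a known device; see \cite[Lecture 20]{Lu}. We know of no earlier statement of the version for families.

The argument of \S\ref{sec.scan} is a relative of Gromov's passage from microflexibility to flexibility \cite{Gr} and of holonomic approximation \cite{EM}. In both, a spare direction is used to string many small deformations together. The function $\tau$ is modeled on the classical proof of the covering homotopy theorem. Gromov's $h$-principle was applied to smooth cobordism categories by Randal-Williams \cite{RW} and to topological ones by Gomez Lopez and Kupers \cite{GLK}; see \cite{Ku} for its relation to delooping. As \cite{GLK} explains, the proof of microflexibility given there needs isotopy extension results whose PL versions have been claimed but not proved. We use neither microflexibility nor an $h$-principle.

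\section{Spaces of PL manifolds}

\subsection{Conventions}\label{conventions}

We write $I=[0,1]$. The letters $P$ and $Q$ denote compact polyhedra in Euclidean spaces, with the metric given by the maximum norm. For maps and subspaces of non-compact spaces, being PL is a local condition. We use elementary facts about triangulations freely \cite{RS}, including the following two. A subpolyhedron is a PL retract of a neighborhood. Any point of a connected open set $O\subseteq\R^n$ can be moved to any other by a PL ambient isotopy with compact support in $O$.

By an \emph{isotopy of $\R^n$} we mean an open PL embedding $(t,v)\mapsto(t,\phi_t(v))$ of $I\times\R^n$ in itself with $\phi_0=\mathrm{id}$. The maps $\phi_t$ need not be onto.

Straight-line homotopies are not PL, so we use a substitute. Fix a PL homeomorphism $f:[0,1)\to[0,\infty)$ and extend it to an odd function $[-1,1]\to[-\infty,\infty]$. Let $\med$ denote the median of three numbers. For a PL function $h:P\times\R\to\R$ and $t\in I$, put
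\begin{equation}\label{interp}
h_t(\lambda,y)=\med\big(y-f(t),\,h(\lambda,y),\,y+f(t)\big).
\end{equation}
Then $h_0(\lambda,y)=y$, $h_1=h$, and $h_t(\lambda,y)$ lies between $y$ and $h(\lambda,y)$. This function of $(t,\lambda,y)$ is PL, since it equals $h$ near any point with $t=1$. If $P$ is a point and $h$ is strictly increasing, then so is each $h_t$, and we obtain an isotopy of $\R$.

\subsection{The PL sets $\psi_d(N,k)$}

A PL map $W\to X$ is a \emph{submersion of relative dimension $e$ at $w\in W$} if an open neighborhood of $w$ is PL homeomorphic over $X$ to an open subset of $X\times\R^e$. For $e<0$ this holds at no point. The condition is open in $w$ and is preserved by base change.

A \emph{PL set} is a contravariant functor $\cF$ from compact polyhedra and PL maps to sets. It has an underlying simplicial set $\cF_\bullet=\cF(\Delta^\bullet)$, whose realization we denote by $|\cF|$. Homotopical statements about PL sets refer to these realizations. A \emph{concordance} is an element $V\in\cF(I\times P)$. We write $V_t\in\cF(P)$ for its restriction to $\{t\}\times P$. A natural map $\cF(P)\to\cG(I\times P)$ induces a simplicial homotopy $\Delta^1_\bullet\times\cF_\bullet\to\cG_\bullet$ between its two ends.

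\begin{definition}
For $0\leq k\leq N$, let $\psi_d(N,k)(P)$ be the set of closed PL subspaces $W\subseteq P\times\R^N$ such that $W\subseteq P\times\R^k\times(-1,1)^{N-k}$ and $W\to P$ is a submersion of relative dimension $d$ at every point. Under base change this is a PL set, with base point $\varnothing$. We put $\Psi_d(\R^N)=\psi_d(N,N)$.
\end{definition}

\subsection{Properties of $\psi_d(N,k)$}

We call a PL set $\cF$ a \emph{quasi-PL space} if $\cF(\varnothing)$ is a point and
\[
\cF(P)=\cF(P_1)\times_{\cF(P_1\cap P_2)}\cF(P_2)
\]
whenever $P$ is the union of compact subpolyhedra $P_1$ and $P_2$.

\begin{lemma}\label{glue}
$\psi_d(N,k)$ is a quasi-PL space.
\end{lemma}

\begin{proof}
Let $W$ be the union of two families over $P_1$ and $P_2$ that agree over $P_0=P_1\cap P_2$. It is a closed PL subspace. We need a chart at each point $w$ over a point $\lambda\in P_0$, and we work with germs. Choose charts $\chi_i:(P_i\times\R^d,(\lambda,0))\to(W|_{P_i},w)$ over $P_i$, and a germ of a PL retraction $r:P_2\to P_0$ at $\lambda$. Over $P_0$, write $\chi_2^{-1}\chi_1(\mu,z)=(\mu,\gamma_\mu(z))$. Then $(\mu,z)\mapsto\chi_2(\mu,\gamma_{r(\mu)}(z))$ is a chart over $P_2$ that agrees with $\chi_1$ over $P_0$. These two charts glue, and so do their inverses.
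\end{proof}

Let $\cF$ be a quasi-PL space. Concordances in $\cF$ can be concatenated. For a finite ordered simplicial complex $K$, induction over the simplices identifies $\cF(|K|)$ with the set of simplicial maps $K_\bullet\to\cF_\bullet$. As a simplex retracts piecewise linearly onto each horn, $\cF_\bullet$ is Kan.

If $\cF$ has a base point $\varnothing$, define
\[
\Omega\cF(P)=\{V\in\cF(I\times P): V_0=V_1=\varnothing\}.
\]
Triangulate $I$ by two edges issuing from $\frac12$. Taking $K=I\times\Delta^p$ above shows that $(\Omega\cF)_\bullet$ is the simplicial set of pointed maps $I/\partial I\to\cF_\bullet$. Since $\cF_\bullet$ is Kan, the natural map $|\Omega\cF|\to\Omega|\cF|$ is a weak equivalence.

In the next lemma, the subfunctor $\cA$ is not required to satisfy any gluing condition.

\begin{lemma}\label{criterion}
Let $\cA$ be a subfunctor of a quasi-PL space $\cF$. Suppose that, given $W\in\cF(P)$ and finitely many compact subpolyhedra $Q_j\subseteq P$ over each of which $W$ lies in $\cA$, there is a concordance from $W$ to some $W'$ such that:
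\begin{itemize}
\item[(i)] the concordance lies in $\cA$ over each $I\times Q_j$;
\item[(ii)] each point of $P$ has a neighborhood over which $W'$ lies in $\cA$.
\end{itemize}
Then $\cA\hookrightarrow\cF$ is a weak equivalence.
\end{lemma}

\begin{proof}
We must compress any map $(D^n,\partial D^n)\to(|\cF|,|\cA|)$, $n\geq0$, into $|\cA|$. By simplicial approximation, that is, by passing to Kan's $\mathrm{Ex}^\infty$ \cite{Kan}, we may assume that it is the realization of a simplicial map $(K_\bullet,L_\bullet)\to(\cF_\bullet,\cA_\bullet)$, where $(K,L)$ is an iterated barycentric subdivision of $(\Delta^n,\partial\Delta^n)$. This map is an element $W\in\cF(|K|)$. Apply the hypothesis, taking the $Q_j$ to be the simplices of $L$.

By (ii), $K$ has a subdivision $K'$ such that $W'$ lies in $\cA$ over each simplex of $K'$. Triangulate $I\times|K|$ by using $K$ at the bottom and $K'$ at the top, and then coning off the cells $I\times\sigma$, $\sigma\in K$, in order of increasing dimension. Order the vertices, extending the order on $K$. The concordance now defines a simplicial map to $\cF_\bullet$. It sends $I\times|L|$ and $K'$ into $\cA_\bullet$, so its realization is the required homotopy.
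\end{proof}

\subsection{The spectrum of PL manifolds}

Let $k<N$, and let $e_{k+1}$ be the $(k+1)$-st basis vector of $\R^N$. For $W\in\psi_d(N,k)(P)$, define $T=T(W)$ by
\[
T_s=W+f(1-2s)\,e_{k+1}\quad(0<s<1),\qquad T_0=T_1=\varnothing.
\]
Since $x_{k+1}$ is bounded on $W$, the subspace $T\subseteq I\times P\times\R^N$ is empty near each point with $s\in\{0,1\}$. Hence $T\in\psi_d(N,k+1)(I\times P)$. The natural map
\[
\cS_k:\psi_d(N,k)\longrightarrow\Omega\psi_d(N,k+1),\qquad W\mapsto T(W),
\]
is the \emph{scanning map}. We use the same symbol for the induced map $|\psi_d(N,k)|\to\Omega|\psi_d(N,k+1)|$.

\begin{definition}\label{spectrum}
The spectrum $\Psi_d^{\PL}$ has spaces $|\Psi_d(\R^N)|$ and adjoint structure maps
\[
|\Psi_d(\R^N)|\hookrightarrow|\psi_d(N+1,N)|\stackrel{\cS_N}{\longrightarrow}\Omega|\Psi_d(\R^{N+1})|.
\]
Thus $\Omega^{\infty-1}\Psi_d^{\PL}=\hocolim_N\Omega^{N-1}|\Psi_d(\R^N)|$.
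\end{definition}

This is the spectrum of \cite[\S 2.5]{GL1}, where the loop coordinate is $1-2s\in[-1,1]$.

\section{The piecewise linear cobordism category}\label{sec.cob}

\subsection{Fiberwise regular values}

Let $W\in\psi_d(N,n)(P)$. The projection $\pi:W\to P\times\R^n$ is proper, because $W$ is closed and its other coordinates are bounded. We call the fiber $W_{\lambda,v}\subseteq(-1,1)^{N-n}$ of $\pi$ over $(\lambda,v)$ a \emph{slice} of $W$.

\begin{definition}
The \emph{regular set} $R(W)$ consists of those $(\lambda,v)\in P\times\R^n$ for which $\pi$ is a submersion of relative dimension $d-n$ at every point of $\pi^{-1}(\lambda,v)$.
\end{definition}

\begin{proposition}\label{sard}
The set $R(W)$ is open. For every $\lambda\in P$, it contains $(\lambda,v)$ for almost all $v\in\R^n$.
\end{proposition}

\begin{proof}
The points at which $\pi$ is not such a submersion form a closed subset of $W$. Its image under the proper map $\pi$ is closed, so $R(W)$ is open.

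Fix $\lambda$. Consider charts $U\times C\hookrightarrow W$ for the submersion $W\to P$, where $U$ is a compact polyhedral neighborhood of $\lambda$ and $C\subseteq\R^d$ is a cube. Countably many of the sets $\{\lambda\}\times\operatorname{int}C$ cover the fiber of $W$ over $\lambda$. In each of these charts, write $\pi(\mu,z)=(\mu,\varphi(\mu,z))$. Triangulate $U\times C$ by linear simplices so that $\varphi$ is affine on each simplex and $\{\lambda\}\times C$ is a subcomplex. Discard from $\R^n$ all the sets $\varphi(\sigma)$ of dimension less than $n$, where $\sigma$ is a simplex of this subcomplex. Altogether we have discarded a null set. Let $v$ be any remaining point.

A point of $\pi^{-1}(\lambda,v)$ appears in one of our charts as $(\lambda,z)$ with $z\in\operatorname{int}C$. It lies in the interior of a simplex $\sigma\subseteq\{\lambda\}\times C$. By the choice of $v$, the linear part $A$ of $\varphi|_\sigma$ maps onto $\R^n$. We claim that
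\begin{equation}\label{equivariant}
\varphi(\xi+u)=\varphi(\xi)+A(u)
\end{equation}
for all $\xi\in U\times C$ near $(\lambda,z)$ and all small vectors $u$ parallel to $\sigma$. Indeed, $\xi$ lies in a simplex $\sigma'$ that has $\sigma$ as a face, and the barycentric coordinates of $\xi$ at the vertices of $\sigma$ are bounded away from $0$. Adding $u$ changes only these coordinates, so $\xi+u\in\sigma'$. As $\varphi$ is affine on $\sigma'$, the claim follows.

Choose affine coordinates $(u,u')\in\R^n\times\R^{d-n}$ on $\R^d$, centered at $z$, such that $\R^n\times\{0\}$ is parallel to $\sigma$ and $A(u,0)=u$. By \eqref{equivariant}, near $(\lambda,0,0)$ we have
\[
\big(\pi(\mu,u,u'),\,u'\big)=\big(\mu,\;u+\varphi(\mu,0,u'),\;u'\big).
\]
The right-hand side is a PL shear, which is inverted by subtracting $\varphi(\mu,0,u')$. It is therefore an open PL embedding into $P\times\R^n\times\R^{d-n}$. So $\pi$ is a submersion at $(\lambda,z)$, and $(\lambda,v)\in R(W)$.
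\end{proof}

The Lebesgue number lemma now gives the following.

\begin{corollary}\label{uniform}
Let $O\subseteq\R^n$ be open and non-empty. There is an $\epsilon>0$ such that every $K\subseteq P$ of diameter less than $\epsilon$ satisfies $K\times B\subseteq R(W)$ for some non-empty open set $B\subseteq O$. \qed
\end{corollary}

We will combine this with \emph{$\epsilon$-bump functions}. These are finitely many PL functions $\beta_i:P\to I$ whose closed supports $K_i$ have diameter less than $\epsilon$, and such that the interiors of the sets $\beta_i^{-1}(1)$ cover $P$. They exist for every $\epsilon>0$ because $P$ is compact.

For a PL map $g:Q\times\R^n\to P\times\R^n$, let $g^*W\subseteq Q\times\R^N$ be the subspace with slices $(g^*W)_{\mu,v}=W_{g(\mu,v)}$.

\begin{lemma}\label{pull}
Suppose that each point $\xi\in Q\times\R^n$ satisfies one of the following conditions:
\begin{itemize}
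\item[(a)] $g(\xi)\in R(W)$;
\item[(b)] near $\xi$ we have $g(\mu,v)=(g'(\mu),g''(\mu,v))$, where $(\mu,v)\mapsto(\mu,g''(\mu,v))$ is an open embedding.
\end{itemize}
Then $g^*W\in\psi_d(N,n)(Q)$.
\end{lemma}

\begin{proof}
The set $g^*W=(g\times\mathrm{id})^{-1}(W)$ is a closed PL subspace. Consider its part over a small neighborhood of $\xi$. In case (a), base change shows that its map to $Q\times\R^n$ is a submersion of relative dimension $d-n$. In case (b), it is PL homeomorphic over $Q$ to an open subset of the base change of $W\to P$ along $g'$. In both cases its map to $Q$ is a submersion of relative dimension $d$.
\end{proof}

In particular, an isotopy $\phi_t$ of $\R^n$ gives a concordance $t\mapsto\phi_t^*W$ starting at $W$. Note that $R(\phi_1^*W)=(\mathrm{id}\times\phi_1)^{-1}R(W)$.

\subsection{The category $\Cob_d^{\PL}$}

We say that $W\in\psi_d(N,1)(P)$ is \emph{cylindrical} at a point of $P\times\R$ if that point has an open neighborhood $U\times J$, with $J$ an interval, on which the slice $W_{\lambda,y}$ does not depend on $y$. On $U\times J$, membership in $R(W)$ does not depend on $y$ either. Proposition \ref{sard} therefore shows that \emph{all cylindrical points lie in $R(W)$}.

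A \emph{wall} for $W$ is a PL function $a:P\to\R$ such that $W$ is cylindrical at every point of the graph of $a$. By base change, the slices $W_{\lambda,a(\lambda)}$ then form an element $W|_a$ of $\psi_{d-1}(N-1,0)(P)$. For functions on $P$, the notation $a<b$ means strict inequality at every point.

\begin{definition}\label{cob}
The non-unital simplicial category $\Cob_d^{\PL}(\R^N)$ has objects $\psi_{d-1}(N-1,0)_\bullet$. A $p$-simplex of morphisms is a pair $(W,a)$, where $W\in\psi_d(N,1)(\Delta^p)$, the functions $0<a$ are walls for $W$, and
\[
W_{\lambda,y}=W_{\lambda,0}\ \text{ for }y\leq0,\qquad W_{\lambda,y}=W_{\lambda,a(\lambda)}\ \text{ for }y\geq a(\lambda).
\]
Its source is $W|_0$ and its target is $W|_a$. The composite of $(W,a)$ and $(W',a')$ has length $a+a'$. It agrees with $W$ where $y\leq a$, and with the translate $W'+ae_1$ where $y\geq a$. The category $\Cob_d^{\PL}$ is the union of these categories over all $N$. Classifying spaces are the realizations of the nerves, regarded as bi-semi-simplicial sets.
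\end{definition}

\begin{remark}
In \cite{GL1} the cylindrical ends of a morphism are also required to be locally trivial over $\Delta^p$. This is automatic, since a proper PL submersion of manifolds is a PL fiber bundle \cite[Part III, \S1]{Bu}. (To avoid boundaries, pull back along a retraction $\R^p\to\Delta^p$.) That fact serves only to compare the definitions and is not used below.
\end{remark}

\subsection{The equivalence $B\Cob_d^{\PL}(\R^N)\simeq|\psi_d^w(N,1)|$}\label{sec.poset}

Let $\psi_d^w(N,1)\subseteq\psi_d(N,1)$ be the subfunctor of families that have a wall. Let $\cD_q(P)$ be the set of tuples $(W,a_0<\dots<a_q)$, where $W\in\psi_d(N,1)(P)$ and the $a_i$ are walls for $W$. Forgetting walls makes $\cD_q(\Delta^p)$ into a bi-semi-simplicial set, with realization $\|\cD\|$.

We use two standard facts \cite{ERW}. A degreewise weak equivalence of semi-simplicial spaces realizes to a weak equivalence. The realization of a simplicial set without its degeneracies maps to the usual realization by a homotopy equivalence.

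\begin{proposition}\label{poset}
There are weak equivalences
\[
B\Cob_d^{\PL}(\R^N)\stackrel{r}{\longleftarrow}\|\cD\|\longrightarrow|\psi_d^w(N,1)|,
\]
compatible with the inclusions $\R^N\subseteq\R^{N+1}$.
\end{proposition}

\begin{proof}
The right-hand map forgets the walls. If we realize in the $q$-direction first, its fiber over a simplex $W$ of $\psi_d^w(N,1)_\bullet$ is the order complex of the non-empty poset of walls for $W$. The cylindrical points form an open set, so any finitely many walls $a_i$ have a strict upper bound, namely $\max_ia_i+\epsilon$ for small $\epsilon>0$. Hence the order complex is contractible, and the map is a weak equivalence.

The $q$-th level $\cN_q$ of the nerve is the subfunctor of $\cD_q$ where $a_0=0$ and the slices do not depend on $y$ for $y\leq a_0$ or for $y\geq a_q$. Define $r:\cD_q\to\cN_q$ by pulling $W$ back along $(\lambda,y)\mapsto(\lambda,h(\lambda,y))$, where
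\[
h(\lambda,y)=\med\big(a_0(\lambda),\,y,\,a_q(\lambda)\big),
\]
and then translating the result and its walls by $-a_0$. The maps $r$ are retractions and commute with the face maps. It suffices to give a natural concordance from the identity of $\cD_q$ to $r$.

First pull $W$ back along $(t,\lambda,y)\mapsto(\lambda,h_t(\lambda,y))$, with $h_t$ as in \eqref{interp}. Where $h_t(\lambda,y)$ equals $a_0(\lambda)$ or $a_q(\lambda)$, condition (a) of Lemma \ref{pull} holds. Near any other point, $h_t(\lambda,y)$ is one of the finite functions $y$, $y-f(t)$, $y+f(t)$, so (b) holds. The $a_i$ remain walls because $h_t$ fixes their graphs. Then translate the family and its walls by $-\med(-f(t),a_0(\lambda),f(t))$, for $t\in I$. The concatenation of these two concordances ends at $r$.
\end{proof}

\section{The inclusion $\psi_d^w(N,1)\hookrightarrow\psi_d(N,1)$}\label{sec.walls}

Together with Proposition \ref{poset}, the following result proves \eqref{first}.

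\begin{theorem}\label{walls}
The inclusion $\psi_d^w(N,1)\hookrightarrow\psi_d(N,1)$ is a weak equivalence.
\end{theorem}

\begin{proof}
We verify the hypothesis of Lemma \ref{criterion}. Let $W\in\psi_d(N,1)(P)$ have a wall $a_j$ over each $Q_j$, and choose a number $c$ larger than all values of all the $a_j$. By Corollary \ref{uniform}, there are bump functions $\beta_i$ with supports $K_i$, and non-degenerate compact intervals $J_i\subseteq(c,\infty)$, such that $K_i\times J_i\subseteq R(W)$. After shrinking the $J_i$ we may assume that they are disjoint.

Choose a PL map $h^i:\R\to\R$ that is the identity outside $J_i$, maps $J_i$ to itself, and is constant near the midpoint $b_i$ of $J_i$. Define $g:I\times P\times\R\to P\times\R$ by
\[
g(t,\lambda,y)=
\begin{cases}
\big(\lambda,\;h^i_{\min(t,\beta_i(\lambda))}(y)\big)&\text{if }y\in J_i,\\
(\lambda,y)&\text{if }y\notin\bigcup_iJ_i.
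\end{cases}
\]
This map sends the closed set $\bigcup_iI\times K_i\times J_i$ into $R(W)$, and elsewhere it is the projection. By Lemma \ref{pull}, $g^*W$ is a concordance starting at $W$. It is constant where $y<c$, so $a_j$ is a wall for it over $I\times Q_j$. At $t=1$, the constant $b_i$ is a wall over $\beta_i^{-1}(1)$, and the interiors of these sets cover $P$.
\end{proof}

\section{The equivalence $|\psi_d(N,1)|\simeq\Omega^{N-1}|\Psi_d(\R^N)|$}\label{sec.scan}

\subsection{The scanning map}

It remains to prove \eqref{second}.

\begin{theorem}\label{scan}
For $1\leq k<N$, the scanning map $\cS_k:\psi_d(N,k)\to\Omega\psi_d(N,k+1)$ is a weak equivalence.
\end{theorem}

Put $\cA=\psi_d(N,k)$ and $\cB=\psi_d(N,k+1)$, and write points of $\R^{k+1}$ as $(x,y)\in\R^k\times\R$. Thus $\cA$ consists of the families in $\cB$ that are empty where $|y|\geq1$. We will place $\cA$ and $\Omega\cB$ inside a common space.

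\begin{definition}
Let $\cH(P)$ be the set of pairs $(W,V)\in\cB(P)\times\cB(I\times P)$ such that:
\begin{itemize}
\item[(H1)] $W$ is empty where $y\leq-1$;
\item[(H2)] for some $c\in\R$, the families $W$ and $V_0$ agree where $y>c$;
\item[(H3)] $V_1=\varnothing$.
\end{itemize}
Define inclusions $\iota:\cA\to\cH$ and $\kappa:\Omega\cB\to\cH$ by $\iota(W)=(W,\varnothing)$ and $\kappa(V)=(\varnothing,V)$.
\end{definition}

By Lemma \ref{glue}, $\cH$ is a quasi-PL space. We write a concordance in $\cH$ as $t\mapsto(W^t,V^t)$, and keep subscripts for the path parameter of $V$.

\begin{proposition}\label{kappa}
The inclusion $\kappa$ is a weak equivalence.
\end{proposition}

\begin{proposition}\label{iota}
The inclusion $\iota$ is a weak equivalence.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{scan}, assuming the two propositions]
For $W\in\cA(P)$, let $T=T(W)$ and set
\[
W^t=T_{\min(t,1/2)},\qquad V^t_s=T_{\max(s,t)}.
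\]
Each $W^t$ is empty or an upward translate of $W$, so (H1) holds. For $t\leq\frac12$ we have $W^t=V^t_0$, and for $t\geq\frac12$ both are empty where $y>1$. So (H2) holds, and (H3) is clear. This is a natural concordance from $(\varnothing,T)$ to $(W,\varnothing)$. Hence $\kappa\circ\cS_k\simeq\iota$, and $\cS_k$ is a weak equivalence.
\end{proof}

\subsection{The inclusion $\Omega\cB\hookrightarrow\cH$}

\begin{proof}[Proof of Proposition \ref{kappa}]
Let $(W,V)\in\cH(P)$, with $c$ as in (H2). Choose a strictly increasing PL map $h:\R\to(c,\infty)$ that is the identity on $[c+1,\infty)$, and let the isotopy $h_t$ act on the coordinate $y$. By (H2), $h_1^*V_0=h_1^*W$. So $h_t^*V_0$, followed by the reverse of $h_t^*W$, is a concordance from $V_0$ to $W$ that is constant where $y>c+1$. Use it to deform the pair $(W,V_0)$ to $(W,W)$. Then deform $(W,W)$ to $(\varnothing,\varnothing)$ by translating both entries by $f(t)e_{k+1}$; this is a concordance by (H1).

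Call the combined deformation $(W^t,Z^t)$, $t\in I$. Each $W^t$ satisfies (H1) and agrees with $Z^t$ where $y>c+1$. Extend $V$ over $[-1,1]\times P$ by $V_{-t}=Z^t$, and put
\[
V^t_s=V_{\max(s-t,\,2s-1)}\qquad(s,t\in I).
\]
Then $V^0$ is the original $V$, and we have $V^t_0=Z^t$ and $V^t_1=\varnothing$. Thus $(W^t,V^t)$ is a concordance in $\cH$ from $(W,V)$ to an element of $\kappa(\Omega\cB)$. Over any subpolyhedron where $W=V_0=\varnothing$ we have $W^t=Z^t=\varnothing$, so there the concordance stays in $\kappa(\Omega\cB)$. Lemma \ref{criterion} applies.
\end{proof}

\subsection{The inclusion $\cA\hookrightarrow\cH$}

The hypothesis $k\geq1$ is used only in the following lemma.

\begin{lemma}\label{order}
Let $B_1,\dots,B_m$ be non-empty open subsets of the half-space $\{y>c\}\subseteq\R^{k+1}$. There are an isotopy $\phi_t$ of $\R^{k+1}$ and disjoint non-degenerate compact intervals $J_1<\dots<J_m$ in $[c+1,\infty)$ such that:
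\begin{itemize}
\item[(i)] $\phi_1(\R^k\times J_\nu)\subseteq B_\nu$ for each $\nu$;
\item[(ii)] each $\phi_t$ maps $\{y>c\}$ into itself and preserves the coordinate $y$ on $\{y\leq c\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose distinct points $v_\nu\in B_\nu$ off the axis $x=0$. The half-space has dimension at least $2$, so it stays connected when finitely many points are removed. We can therefore move the points $(0,c+\nu)$ to the points $v_\nu$, one at a time, by a PL ambient isotopy $\alpha_t$ with compact support in $\{y>c\}$. Choose $0<\delta<1$ so small that $\alpha_1$ maps $(-\delta,\delta)^k\times J_\nu$ into $B_\nu$ for each $\nu$, where $J_\nu=[c+\nu,c+\nu+\delta]$. Choose a strictly increasing PL map $h:\R\to(-\delta,\delta)$, and put
\[
\phi_t(x,y)=\alpha_t\big(h_t(x_1),\dots,h_t(x_k),y\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{iota}]
Let $(W,V)\in\cH(P)$, and take $c\geq1$ in (H2). We move $(W,V)$ into $\iota(\cA)$ by three concordances. Each of them will stay in $\iota(\cA)$ over any subpolyhedron $Q$ over which it starts in $\iota(\cA)$. The proposition then follows from Lemma \ref{criterion}.

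\emph{Step 1. Ordering the regular values.}
Apply Corollary \ref{uniform} to the family $V$ over $I\times P$, with $O=\{y>c\}$. For the resulting $\epsilon$, choose an integer $\ell>1/\epsilon$ and $\epsilon$-bump functions $\beta_i$ on $P$ with supports $K_i$. Put $I_j=[\frac{j-1}{\ell},\frac{j}{\ell}]$ for $1\leq j\leq\ell$. Then there are non-empty open sets $B_{ij}\subseteq\{y>c\}$ with $I_j\times K_i\times B_{ij}\subseteq R(V)$.

List the $B_{ij}$ so that $j$ is non-decreasing, and apply Lemma \ref{order}. By part (ii) of that lemma, $(\phi_t^*W,\phi_t^*V)$ is a concordance in $\cH$ with the same constant $c$, and it stays in $\iota(\cA)$ over $Q$. Replace $(W,V)$ by the end of this concordance. We now have disjoint compact intervals $J_{ij}\subseteq[c+1,\infty)$ such that
\begin{equation}\label{ordered}
I_j\times K_i\times\R^k\times J_{ij}\subseteq R(V),\qquad J_{ij}<J_{i'j'}\ \text{ whenever }j<j'.
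\end{equation}

\emph{Step 2. Trading the path parameter for the height.}
Let $\rho_{ij}:\R\to I$ be a PL function equal to $0$ below $J_{ij}$ and to $1$ above it. Define a PL function $\tau:P\times\R\to I$ by
\[
\tau(\lambda,y)=\frac1\ell\sum_{j=1}^{\ell}\max_i\,\min\big(\beta_i(\lambda),\rho_{ij}(y)\big).
\]
The $j$-th summand is $0$ when $y$ is below $J_{ij}$ for all $i$. It is $1$ when $y$ is above $J_{ij}$ for all $i$, because $\max_i\beta_i=1$. Consequently:
\begin{itemize}
\item[$\cdot$] $\tau=0$ where $y\leq c+1$, and $\tau=1$ where $y\geq c'$, for some $c'\geq c+1$;
\item[$\cdot$] $\tau(\lambda,y)\in I_j$ for $y\in J_{ij}$, by the ordering in \eqref{ordered}.
\end{itemize}
Moreover, $\tau$ is locally independent of $y$ outside the closed set $\Sigma=\bigcup_{i,j}K_i\times J_{ij}$, because this is true of each term $\min(\beta_i,\rho_{ij})$.

Define a map $g$ from $I\times P\times\R^{k+1}$ to itself by
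\[
g(t,\lambda,x,y)=\big(\min(t,\tau(\lambda,y)),\,\lambda,\,x,\,y\big).
\]
If $(\lambda,y)\notin\Sigma$, or if $\tau(\lambda,y)>t$, then the first component of $g$ is locally a function of $(t,\lambda)$ alone, and condition (b) of Lemma \ref{pull} holds. At any other point, $(\lambda,y)$ lies in some $K_i\times J_{ij}$ and the first component is $\tau(\lambda,y)\in I_j$. There condition (a) holds, by \eqref{ordered}. Hence $g^*V\in\cB(I\times P)$.

Where $c<y<c+1$, we have $(g^*V)_t=V_0=W$ for all $t$. So we may define a concordance $W^t$ by using $W$ where $y<c+1$ and $(g^*V)_t$ where $y>c$. It satisfies $W^0=W$, and $W^t$ agrees with $V_t$ where $y>c'$. With $V^t_s=V_{\max(s,t)}$, we obtain a concordance $(W^t,V^t)$ in $\cH$ from $(W,V)$ to $(W^1,\varnothing)$. It is constant over $Q$, where $V$ is empty.

\emph{Step 3. Rescaling.}
The family $W^1$ is empty where $y\leq-1$ and where $y>c'$. Let $h(y)=\max(y,(c'+1)y)$, and let the isotopy $h_t$ act on the coordinate $y$. We have $h_t(y)\geq y$, with equality for $y\leq0$. So $(h_t^*W^1,\varnothing)$ is a concordance in $\cH$ that stays in $\iota(\cA)$ over $Q$. Since $h(1)>c'$, it ends in $\iota(\cA)$.
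\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}
By Theorem \ref{scan}, the composite
\[
\widetilde{\cS}=\Omega^{N-2}\cS_{N-1}\circ\dots\circ\cS_1:|\psi_d(N,1)|\longrightarrow\Omega^{N-1}|\Psi_d(\R^N)|
\]
is a weak equivalence. Together with Proposition \ref{poset} and Theorem \ref{walls}, this gives weak equivalences
\[
B\Cob_d^{\PL}(\R^N)\longleftarrow\|\cD\|\longrightarrow|\psi_d(N,1)|\stackrel{\widetilde{\cS}}{\longrightarrow}\Omega^{N-1}|\Psi_d(\R^N)|
\]
for every $N\geq1$, which proves the second assertion.

The maps $\cS_k$ with $k<N$ commute with the inclusion $\R^N\subseteq\R^{N+1}$, and the structure map of Definition \ref{spectrum} is this inclusion followed by $\cS_N$. So the three maps above commute strictly with the passage from $N$ to $N+1$, and they induce weak equivalences of homotopy colimits. On the right we obtain $\Omega^{\infty-1}\Psi_d^{\PL}$. On the left we obtain a space equivalent to $B\Cob_d^{\PL}$, which is the increasing union of the subcomplexes $B\Cob_d^{\PL}(\R^N)$. Since $B\Cob_d^{\PL}$ is a CW complex, the zigzag is represented by a single weak equivalence $B\Cob_d^{\PL}\to\Omega^{\infty-1}\Psi_d^{\PL}$.
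\end{proof}

\subsection{Morphisms of constant length}

We finish with the point raised in the introduction. Let $\Cob_d^{\mathrm{c}}\subseteq\Cob_d^{\PL}$ be the subcategory of morphisms $(W,a)$ for which the function $a$ is constant. In the following statement, $\R$ is a discrete group.

\begin{proposition}\label{constant}
There is a weak equivalence $B\Cob_d^{\mathrm{c}}\simeq\Omega^{\infty-1}\Psi_d^{\PL}\times K(\R,1)$.
\end{proposition}

\begin{proof}
Let $\cD^{\mathrm{c}}\subseteq\cD$ consist of the tuples whose walls are constant. The constant walls of a simplex are totally ordered, and the walls $b_i$ produced in Theorem \ref{walls} are constant. The proofs of Proposition \ref{poset} and Theorem \ref{walls} therefore show that $\|\cD^{\mathrm{c}}\|\to|\psi_d(N,1)|$ is a weak equivalence. Hence so is $\|\cD^{\mathrm{c}}\|\to\|\cD\|$. From now on we take unions over $N$, so that $r:\|\cD^{\mathrm{c}}\|\to B\Cob_d^{\PL}$ is a weak equivalence.

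The group $\R$ acts on $\cD^{\mathrm{c}}$ by translation, freely on simplices. This gives a homotopy fiber sequence
\[
\|\cD^{\mathrm{c}}\|\longrightarrow\|\cD^{\mathrm{c}}/\R\|\longrightarrow K(\R,1).
\]
The map $r$ is invariant, so it factors through the middle term. It follows that the middle term is weakly equivalent to $B\Cob_d^{\PL}\times K(\R,1)$. Finally, $\cD^{\mathrm{c}}_q/\R$ is identified with the set of tuples in $\cD^{\mathrm{c}}_q$ that have $a_0=0$. The first concordance in the proof of Proposition \ref{poset} shows that $r$ maps it by a homotopy equivalence to the $q$-th level of the nerve of $\Cob_d^{\mathrm{c}}$. Thus $\|\cD^{\mathrm{c}}/\R\|\simeq B\Cob_d^{\mathrm{c}}$.
\end{proof}

The extra factor cannot be dropped. The category $\Cob_0^{\PL}$ has one object, and the components of its space of morphisms are indexed by the number of points. So $\Omega^{\infty-1}\Psi_0^{\PL}\simeq B\Cob_0^{\PL}$ has fundamental group $\mathbb{Z}$, whereas $B\Cob_0^{\mathrm{c}}$ has fundamental group $\mathbb{Z}\times\R$.

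\begin{thebibliography}{GMTW}

\bibitem[Bu]{Bu} S. Buoncristiano,
\emph{Fragments of geometric topology from the sixties},
Geometry \& Topology Monographs \textbf{6}, 2003.

\bibitem[EM]{EM} Y. Eliashberg, N. Mishachev,
\emph{Holonomic approximation and Gromov's $h$-principle},
arXiv:math/0101196, 2001.

\bibitem[ERW]{ERW} J. Ebert, O. Randal-Williams,
\emph{Semisimplicial spaces},
Algebraic \& Geometric Topology \textbf{19} (2019), 2099--2150.

\bibitem[GL1]{GL1} M. Gomez Lopez,
\emph{The homotopy type of the PL cobordism category. I},
arXiv:1608.06236.

\bibitem[GL2]{GL2} M. Gomez Lopez,
\emph{The homotopy type of the PL cobordism category. II},
arXiv:2308.04612.

\bibitem[GLK]{GLK} M. Gomez Lopez, A. Kupers,
\emph{The homotopy type of the topological cobordism category},
Documenta Mathematica \textbf{27} (2022), 2107--2182.

\bibitem[GMTW]{GMTW} S. Galatius, I. Madsen, U. Tillmann, M. Weiss,
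\emph{The homotopy type of the cobordism category},
Acta Mathematica \textbf{202} (2009), 195--239.

\bibitem[Gr]{Gr} M. Gromov,
\emph{Partial differential relations},
Springer-Verlag, Berlin, 1986.

\bibitem[GRW]{GRW} S. Galatius, O. Randal-Williams,
\emph{Monoids of moduli spaces of manifolds},
Geometry \& Topology \textbf{14} (2010), 1243--1302.

\bibitem[Ka]{Kan} D.M. Kan,
\emph{On c.s.s.\ complexes},
American Journal of Mathematics \textbf{79} (1957), 449--476.

\bibitem[Ku]{Ku} A. Kupers,
\emph{Three applications of delooping to $h$-principles},
arXiv:1701.06788.

\bibitem[Lu]{Lu} J. Lurie,
\emph{Topics in geometric topology},
lecture notes, 2009, \url{https://www.math.ias.edu/~lurie/937notes/}.

\bibitem[RS]{RS} C.P. Rourke, B.J. Sanderson,
\emph{Introduction to piecewise-linear topology},
Springer-Verlag, New York, 1972.

\bibitem[RW]{RW} O. Randal-Williams,
\emph{Embedded cobordism categories and spaces of manifolds},
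arXiv:0912.2505.

\bibitem[Wi]{Wi} R.E. Williamson Jr.,
\emph{Cobordism of combinatorial manifolds},
Annals of Mathematics \textbf{83} (1966), 1--33.

\end{thebibliography}

\end{document}
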